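# Exact Poisson branching and self-organized supercriticality in slip mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avalanches in the mean-field random field Ising and fiber bundle models are Poisson branching processes. For slip mean-field theory this correspondence has been a weak-disorder approximation, with a branching number equal to the conservation parameter $c$. We prove that the stationary avalanches of $N$ blocks form a mixed Poisson branching process at any strength of disorder, with total variation error at most $C/\sqrt{N(1-c)}$. The branching number $c$ also governs the cutoff when $1-c\gg N^{-1/2}$. At polynomially smaller dissipation, redrawn disorder takes the system past criticality. We determine the resulting branching number. It exceeds one by a term of order $\sqrt{\ln N/N}$ when $1-c$ is a power of $N$, and by a finite amount when $1-c$ is exponentially small.

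---

Slowly loaded disordered systems often move in bursts, or *avalanches*, whose sizes $\Delta$ spread over many decades. With all-to-all interactions a burst is a tree of elementary events, and the size exponent $3/2$ follows if that tree is a critical branching process.

Building on Refs. [2,3], Baró and Corral [1] identified a common mechanism: a mean field sweeps through random thresholds and is pushed forward by each one it crosses. Their mapping to Poisson branching is exact for the infinite, subcritical random field Ising and fiber bundle models. For *slip mean-field theory* (SMFT) [4], their self-organizing example, it is an approximation for weak disorder. They estimate a branching number $c$, hence criticality at $c=1$, and leave supercritical regimes aside.

The obstacle in SMFT is memory, since every avalanche starts from a state selected by all the earlier ones. Random-walk treatments take the blocks in that state to be independent [5,6]. Closed formulas exist for identical units [7], and for heterogeneous units that fire at most once per avalanche [8]. The scale $1-c\sim N^{-1/2}$ is known to limit Poisson approximations in queues with many sources [9]. A single particle pulled by a weak spring is known to stop at extreme values of its pinning force [10], and this picture guides our last section. Supercritical avalanches have been attributed to stress overshoots [6] or to spatial structure [11]. Neither is present here.

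We first collect some properties of *mixed Poisson branching*. Each node carries an independent variable $\delta\in[a,b]$, with $a>0$ and mean $m=\langle\delta\rangle$, and has a Poisson number of offspring with mean $\mu\delta/m$. Let $\Pi_\mu$ be the law of this tree, $\pi_\mu(s)=\Pi_\mu(\Delta\ge s)$, and $\Delta\wedge s=\min(\Delta,s)$. The branching number $\mu$ stays bounded, and $C,\gamma$ denote positive constants independent of $N$, $c$ and $s$.

(a) The mean size is $1/(1-\mu)$ for $\mu<1$. With $y_k=(\delta_1+\dots+\delta_k)/m$, the Otter–Dwass formula [12] gives
$$\Pi_\mu(\Delta=k)=\big\langle(\mu y_k)^{k-1}e^{-\mu y_k}\big\rangle/k!,\tag{1}$$
which is the Borel law when $\delta$ is constant.

(b) For $\mu>1$, the classical estimates are $\pi_\mu(\infty)\asymp\mu-1$ and $\mathrm E(\Delta;\Delta<\infty)\le C/(\mu-1)$. Together with (1) and the local central limit theorem they give, for fixed $K$ and $\mu\ge\max(\frac12,1-K/\sqrt s)$,
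$$\pi_\mu(s)\asymp s^{-1/2}+(\mu-1)_+,\qquad \mathrm E(\Delta\wedge s)\le Cs\,\pi_\mu(s).\tag{2}$$
By monotonicity, $\mathrm E(\Delta\wedge s)\le C\sqrt s$ for all $\mu\le1$.

(c) In the range of (2),
$$|\partial_\mu\ln\pi_\mu(s)|\le C\sqrt s.\tag{3}$$
Indeed, the $\mu$-derivative of the log-likelihood of the first $\Delta\wedge s$ nodes has variance $\mathrm E(\Delta\wedge s)/\mu$, and the Cauchy–Schwarz inequality applies.

In this Letter we prove that (i) stationary SMFT avalanches follow $\Pi_c$ for arbitrary disorder in $[a,b]$; (ii) this description extends to the cutoff when $1-c\gg N^{-1/2}$; and (iii) at smaller dissipation they follow $\Pi_\mu$ with an explicit $\mu>1$.

***i) Exact branching at arbitrary disorder:*** Block $i$ has displacement $u_i$ and stress $\tau_i=J(\bar u-u_i)+K_L(vt-u_i)$. It slips when $\tau_i$ exceeds its strength $\tau_{s,i}$. Equivalently, the mean field $\xi=J\bar u+K_Lvt$ exceeds the threshold $X_i=\tau_{s,i}+(J+K_L)u_i$. A slip of length $\delta/(J+K_L)$, which we call a *drop* $\delta$, acts as
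$$X_i\to X_i+\delta,\qquad \xi\to\xi+\frac{c\,\delta}{N},\qquad c=\frac{J}{J+K_L}<1.\tag{4}$$
Driving is quasistatic, and a drop does not depend on how far $\xi$ has passed the threshold.

The thresholds of a block thus form a point process on the $\xi$ axis, each marked by the gap to the next one. In the stationary state these processes are shift invariant. We take them independent and identically distributed across blocks, with gaps in $[a,b]$, and let $\langle\cdot\rangle$ denote the average per slip. Successive drops of one block may be correlated in any way. The two usual cases are:

- *Redrawn drops*, independent at every slip.
- *Fixed drops*, one value per block, sampled from a law $\rho$. The law per slip is then proportional to $\rho(d\delta)/\delta$, and statistics are pooled over realizations.

Let $W(I)$ be $c/N$ times the sum of the drops whose thresholds lie in $I$. Let $P$ be the law seen from a typical threshold, placed at the origin and belonging to block $0$. The other $n=N-1$ blocks remain stationary under $P$. This threshold starts an avalanche exactly when no earlier cascade has carried the field beyond it, which is the event
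$$E=\{W[-y,0)\le y\ \text{ for all }y>0\}.\tag{5}$$
The law of a stationary avalanche is therefore $Q=P(\,\cdot\,|E)$. The offspring of a slip are the thresholds in the interval through which it moves $\xi$.

**Result 1.** *For all $N\ge2$ and $0<c<1$, the avalanche tree, together with its drops, satisfies*
$$d_{\rm TV}(Q,\Pi_c)\le C\min\Big\{\frac1{\sqrt{N(1-c)}},\ \frac1{N(1-c)^2}\Big\},\tag{6}$$
$$c-\frac cN\le 1-\frac1{\mathrm E_Q\Delta}\le c.\tag{7}$$

Thus (1) is the exact size distribution as $N\to\infty$. The Borel law is not, unless $\delta$ is constant, because $\langle e^{-c\delta/m}\rangle>e^{-c}$.

We use the ballot theorem [13]. For a stationary atomic random measure $W$ with long-run density $\bar W$, and any $w>0$,
$$\Pr\big(W[-y,0)\le wy\ \text{ for all }y>0\big)=\mathrm E(1-\bar W/w)_+.\tag{8}$$
The same holds for $0<y\le\ell$, with $\bar W=W[-\ell,0)/\ell$, if the law is invariant under cyclic shifts of that interval.

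The drops of a block add up to the distance covered by its thresholds, so each block contributes exactly $c/N$ to $\bar W$. Omitting block $0$ gives
$$P(E)\le1-c+c/N.\tag{9}$$

For a lower bound, let $\mathcal W_\ell$ specify all thresholds in $[0,\ell]$, with their blocks and drops, where $\ell\le a/2$. We claim that
$$P(E\,|\,\mathcal W_\ell)\ge1-c',\qquad c'=\frac{c}{1-\ell/a}\le c+\frac{2\ell}a.\tag{10}$$
We may assume $c'<1$. Suppose that $k$ blocks have a threshold in $[0,\ell]$. Each contributes nothing to $W[-y,0)$ for $y<a-\ell$, and at most $c(y+\ell)/N$ otherwise. Its contribution is therefore at most $c'y/N$.

For each of the other blocks, shorten every gap by $\ell$ and keep the marks. Conditioned on having no threshold in $[0,\ell]$, the block has its origin uniformly placed in a shortened gap. The shortened process is therefore stationary, with mean density $cm/[N(m-\ell)]\le c'/N$. Shortening brings past thresholds closer to the origin, so it can only hinder $E$. Applying (8) with $w=1-c'k/N$ gives the lower bound $(1-c')/(1-c'k/N)$, which proves (10).

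Every threshold belongs to exactly one avalanche, so $\mathrm E_Q\Delta=1/P(E)$. Equation (9), and (10) at $\ell=0$, now prove (7).

Next we compare a finite supply of thresholds with a Poisson one. Place $M-1$ points independently and uniformly on $[0,w]$, with independent drops. Suppose that $j<M$ of them lie in an interval of length $pw$, and set $q=j/M$. On that interval, the likelihood ratio to a Poisson process of density $M/w$ is
$$L=(1-p)^{M-1-j}e^{Mp}\prod_{i=1}^{j}(1-i/M).$$
Comparing the logarithm of the product with an integral gives
$$-Md+\ln(1-q)\le\ln[(1-p)L]\le-Md,$$
where $d=(1-q)\ln\frac{1-q}{1-p}+q-p$ lies in $[0,(q-p)^2/(1-p)]$. Hence, for $p\le1/2$,
$$1-\frac{2(j-Mp)^2+j}{M}\le L\le\frac1{1-p}.\tag{11}$$
This also holds for $j\ge M$, where $L=0$. Upper bounds of this type are known [14].

Explore the points from left to right, stopping when the avalanche ends or reaches its $s$-th slip. This happens within a distance $bs/N$, which we require to be at most $w/2$. Under the Poisson law, optional stopping gives $\mathrm E(j-Mp)^2=\mathrm Ej\le\mathrm E(\Delta\wedge s)$. The stopped avalanche therefore differs from the stopped $\Pi_{\mu'}$ by
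$$d_{\rm TV}\le\frac{3\,\mathrm E(\Delta\wedge s)}M,\qquad\mu'=\frac{cmM}{Nw}.\tag{12}$$
In the range of (2), its probability of $\Delta\ge s$ is thus $[1+O(s/M)]\,\pi_{\mu'}(s)$. On intervals shorter than $a$, the thresholds of the $n$ stationary blocks under $P$ are such a supply, with $M=N$, $w=m$ and $\mu'=c$.

To prove (6) we may assume $N(1-c)\ge4b/a$. Put $s=\lceil aN(1-c)/4b\rceil$. A set $B$ of avalanches of size $k<s$ is determined by $\mathcal W_{bk/N}$, so (9) and (10) give
$$Q(B)\ge(1-Ck/s)\,P(B).$$
Sum over $k<s$ and replace $P$ by $\Pi_c$ using (12). For every set $B$ this yields
$$\Pi_c(B)-Q(B)\le\pi_c(s)+C\,\mathrm E(\Delta\wedge s)/s\le C'\,\mathrm E(\Delta\wedge s)/s.$$
Since $\mathrm E(\Delta\wedge s)\le\min\{C\sqrt s,1/(1-c)\}$, Eq. (6) follows. ∎

The condition $N(1-c)\to\infty$ cannot be weakened at this level of generality. For $\delta\equiv1$, the cyclic form of (8) gives
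$$Q(\Delta=1)=\frac{(1-c)(1-c/N)^{N-2}}{1-c+c/N},$$
the first term of the Abelian distribution [7]. If $N(1-c)\to\lambda<\infty$, this tends to $e^{-1}\lambda/(1+\lambda)$ instead of $e^{-1}$.

***ii) The subcritical cutoff:*** Total variation does not resolve the rare avalanches near the cutoff $(1-c)^{-2}$. These need a relative estimate.

**Result 2.** *Let $c\to1$ with $N(1-c)^2\to\infty$. For every sequence $s=o(N)$,*
$$Q(\Delta\ge s)\le[1+o(1)]\,\pi_c(s).\tag{13}$$
*For fixed or redrawn drops, the ratio $Q(\Delta\ge s)/\pi_c(s)$ tends to one when $s=O((1-c)^{-2})$.*

Choose $\ell\to0$ with $N\ell(1-c)^2\to\infty$ and $N\ell/s\to\infty$. Keep the constraint (5) only for $y\le\ell$, and apply the upper bound in (11) on $[-\ell,\ell]$. Under the Poisson law the two halves of this interval are independent. By (8), the retained constraint has Poisson probability
$$\mathrm E\big(1-W[-\ell,0)/\ell\big)_+\le1-c+C(N\ell)^{-1/2}=[1+o(1)](1-c).$$
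Since $P(E)\ge1-c$, the law of the positions and drops in $[0,\ell]$ under $Q$ is at most $1+o(1)$ times the Poisson law. This proves (13).

For the converse, let $x_j$ be the first threshold of block $j$ to the right of the origin. Given the gaps, the $x_j$ are independent and uniform within the gaps that cover the origin. Lowering $x_j$ moves the past thresholds of that block away from the origin, which favors $E$. It also favors $\Delta\ge s$. By Harris' inequality [15], two decreasing functions of independent variables are positively correlated.

For fixed drops, the proof of (10) gives $P(E\,|\,\text{drops})\ge1-c$. Harris' inequality and (9) then give $Q(\Delta\ge s)\ge[1-o(1)]P(\Delta\ge s)$, and (12) concludes.

For redrawn drops, take $bs/N\le\kappa<a$. Call block $j\ge1$ *near* if $x_j\le\kappa$, and let $n_\kappa$ be the number of near blocks. Condition on the set of near blocks, on the other $x_j$, and on all gaps that begin left of the origin. The near positions are then independent and uniform on $[0,\kappa]$, and the drops still to come are independent of $E$. Harris' inequality gives
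$$Q(\Delta\ge s)\ge\mathrm E_Q\,p_s(n_\kappa,\kappa),\tag{14}$$
where $p_s(j,w)$ is the probability of $\Delta\ge s$ with $j$ uniform points on $[0,w]$. It increases with $j$.

Take $\kappa=\ell$. By the Poisson domination just proved, $n_\ell=(N\ell/m)[1+o(1-c)]$ in $Q$-probability. Equations (14), (12) and (3) complete the proof. ∎

***iii) Self-organized supercriticality:*** Now let the drops be redrawn from a bounded density $f$ on $[a,b]$. The distance $R$ from a given field value to the next threshold of a stationary block has density $\Pr(\delta>x)/m$. Define
$$Z(\theta)=\mathrm Ee^{-\theta R}=\frac{1-\langle e^{-\theta\delta}\rangle}{m\theta},\qquad r(\theta)=-\frac{Z'(\theta)}{Z(\theta)},\qquad I(\theta)=-\theta r(\theta)-\ln Z(\theta).$$
The derivative $I'(\theta)$ is $\theta$ times the variance of $R$ under the weight $e^{-\theta R}$, and $I$ increases from $0$ to $\infty$.

**Result 3.** *Fix $\alpha>0$, and let $N\to\infty$ with*
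$$\Lambda:=\ln\frac1{\sqrt N(1-c)}\in[\alpha\ln N,\ N/\alpha].$$
*Define $\theta$ and $\mu$ by*
$$NI(\theta)=\Lambda,\qquad\mu=\frac{m\theta}{1-\langle e^{-\theta\delta}\rangle}>1.\tag{15}$$
*Then, for every sequence $s=o(N)$,*
$$Q(\Delta\ge s)/\pi_\mu(s)\to1.\tag{16}$$
*Moreover, the probabilities of any given finite tree under $Q$ and $\Pi_\mu$ differ by $o(1)$.*

The survival probability solves $1-w=\langle e^{-\mu w\delta/m}\rangle$, so
$$\pi_\mu(\infty)=1-\langle e^{-\theta\delta}\rangle.\tag{17}$$
By (b), $Q(\Delta\ge s)$ has a plateau at this height for $\theta^{-2}\ll s\ll N$. It is the fraction of avalanches that run away to extensive size.

For $1-c=N^{-\lambda}$ with $\lambda>1/2$, Eq. (15) reduces to
$$\theta\simeq\sqrt{\frac{(2\lambda-1)\ln N}{N\,\mathrm{Var}R}},\qquad\mu-1\simeq\frac{\langle\delta^2\rangle}{2m}\,\theta,\qquad\pi_\mu(\infty)\simeq m\theta.\tag{18}$$
The $3/2$ law then ends at sizes of order $N/\ln N$. For $1-c=e^{-\lambda N}$ one has $I(\theta)\to\lambda$, and a finite fraction of avalanches runs away.

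We now derive (16). Under the hypotheses, $\theta$ is bounded, $N\theta^2\asymp\Lambda$, $\mu-1\asymp\theta$ and $1-c=o(\theta)$. We write $r=r(\theta)$. Call a probability *negligible* if it is $o(\theta(1-c))$, and hence $o(P(E)\pi_\mu(s))$. A bound $N^Ce^{-A\Lambda}$ is negligible once the constant $A$ is large enough.

Let $R_j(x)$ be the distance from $x$ to the first threshold of block $j$ at or above $x$, and put $U(x)=\sum_{j=1}^nR_j(x)$. The drops of block $j$ in $[-y,0)$ sum to $y+R_j(0)-R_j(-y)$. With $\eta=N(1-c)/c$, condition (5) becomes
$$U(0)\le U(-y)+R_0(-y)+\eta y\quad\text{for all }y>0.\tag{19}$$
Put $D=(\ln N)^2$. Let $\mathcal L$ be the event that (19) holds for $y\le a/2$, where $R_0(-y)=y$. Let the *barrier* $H$ be the infimum of the right side of (19) over $y\ge D$. Then
$$E\subset E':=\mathcal L\cap\{U(0)\le H\}.$$

We need one fact from renewal theory. For $f$ bounded with compact support, the renewal density is $u(x)=1/m+O(e^{-\gamma x})$ [16]. Given a threshold at distance $x>b$ before a point, $R$ at that point has density $\int_0^bu(x-z)f(z+R)\,dz$. This is $1+O(e^{-\gamma x})$ times its stationary density. Multiplying over the blocks gives the following *decoupling*. The thresholds in two half-lines at least $D/2$ apart have a joint law with density $1+o(1)$, uniformly, relative to the product of their laws.

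*Step 1: the barrier is low.* For each fixed small $\beta>0$, outside an event of negligible probability,
$$H\le Nr+\beta N\theta.\tag{20}$$

Let $P_\theta$ weight each of the $n$ blocks by $e^{-\theta R_j(0)}/Z(\theta)$. Put $\theta_1=(1-\beta/b^2)\theta$. Then $r(\theta_1)\le r+\beta\theta/4$, and $I(\theta_1)\le(1-2\gamma)I(\theta)$ for some $\gamma>0$. Chebyshev's inequality under $P_{\theta_1}$ gives, for large $N$,
$$P\big(U(0)\le nr(\theta_1)+b\sqrt N\big)\ge\tfrac34e^{-nI(\theta_1)-b\theta\sqrt N}\ge e^{-(1-\gamma)\Lambda}.$$
Sample $U(-y)$ at $y=D,2D,\dots$ up to $e^\Lambda$. In this range $\eta y\le2\sqrt N=o(N\theta)$, so a single sample below the level just displayed implies (20). By decoupling, all samples fail with probability at most $\exp(-e^{\gamma\Lambda}/4D)$. This is negligible because $D\le(\Lambda/\alpha)^2$.

*Step 2: short-range fluctuations are small.* Let $\mathcal N[x,x']$ count the thresholds of the $n$ blocks. For every $\zeta>0$ there is $h\in(0,a/2)$ such that, outside an event of negligible probability,
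$$|U(x')-U(x)|+\big|\mathcal N[x,x']-n(x'-x)/m\big|\le\zeta N\theta\tag{21}$$
for all $x,x'\in[-D,b]$ with $0\le x'-x\le h$.

For a given pair, both quantities are sums of $n$ independent, centered, bounded terms of variance at most $Ch$. Bennett's inequality [17] bounds the probability that either exceeds $\zeta N\theta/4$ by
$$4\exp[-\gamma\zeta N\theta\ln(1+\gamma\zeta\theta/h)].$$
Since $\theta$ is bounded, this is at most $4e^{-A\Lambda}$, with $A\to\infty$ as $h\to0$. Take a union bound over a grid of mesh $1/N$. Between grid points the error is $O(1)$, because $\mathcal N$ and $U(x)+nx$ are monotone.

*Step 3: the pinned state is tilted.* The variables $X=R_j(0)$ and $X'=R_j(-y)$ have the same law. Averaging the convexity bound
$$e^{-\theta X'}-e^{-\theta X}\ge-\theta e^{-\theta X}(X'-X)+\tfrac12\theta^2e^{-\theta b}(X'-X)^2$$
gives $\mathrm E_\theta(X'-X)\ge\frac12\theta e^{-\theta b}\,\mathrm E(X'-X)^2$. The last expectation is continuous in $y$ and tends to $2\,\mathrm{Var}R$. It is positive for $y>0$, since $X'=X$ would force $y$ to equal a sum of drops. Hence there is a constant $g>0$ with
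$$\mathrm E_\theta R_j(-y)\ge r+3g\theta\quad\text{for all }y\ge a/2.\tag{22}$$

Fix a small $\kappa<a/2$ and let $V=\sum_{\rm near}(x_j-\kappa/2)$. Let $\mathcal T$ be the event that

- $n_\kappa$ and $V$ lie within $\kappa^3N\theta$ of their $P_\theta$-means, and
- $U(-y)\ge Nr+gN\theta$ for all $y\in[a/2,D]$.

Under $P_\theta$, each $x_j$ has density $\mu e^{-\theta x}/m$ on $[0,\kappa]$. Therefore, on $\mathcal T$,
$$n_\kappa=\frac{N\kappa\mu}m[1+O(\kappa\theta)],\qquad V\ge-C_1\kappa^2\theta\,n_\kappa,\tag{23}$$
with constants independent of $\kappa$. We claim that
$$P\big(E'\setminus(E\cap\mathcal T)\big)=o(1-c).\tag{24}$$

Take $\beta\le g$, and let $\mathcal B$ be the event that $U(0)\le Nr+\beta N\theta$ and $\mathcal T$ fails. When (20) holds, $E'\cap\mathcal T\subset E$ and $E'\setminus\mathcal T\subset\mathcal L\cap\mathcal B$. It suffices to bound $P(\mathcal L\cap\mathcal B)$. This event involves only the stationary blocks, so we may average it over shifts $z\in[0,h]$ of the origin. Assume (21), with $\zeta$ small compared with $\kappa^3$ and $g$.

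First, the function $(\eta+1)z-U(z)$ rises with slope at least $N$ between downward jumps. Wherever the shifted $\mathcal L$ holds, it equals its running maximum on $[0,z]$. By (21), these $z$ have total length at most $[(\eta+1)h+\zeta N\theta]/N\le C\theta$.

Second, suppose that the shifted $\mathcal B$ holds for some $z$. Use (21) and the identity $V=\kappa n_\kappa/2-\int_0^\kappa\mathcal N(0,x]\,dx$. They imply an event $\mathcal B'$ at the origin, namely that $U(0)\le Nr+(\beta+\zeta)N\theta$ and one of the following occurs:

- $n_\kappa$ or $V$ deviates from its $P_\theta$-mean by more than $\kappa^3N\theta/2$;
- $U(-y)\le Nr+2gN\theta$ at one of the $O(D)$ points of a grid of mesh $h$ in $[a/2,D]$.

By (22) and Hoeffding's inequality [17], $P_\theta(\mathcal B')\le CDe^{-\gamma_1N\theta^2}$, where $\gamma_1>0$ does not depend on $\beta$ or $\zeta$. Choose $\beta+\zeta\le\gamma_1/2$. Undoing the tilt and using (15),
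$$P(\mathcal B')=Z^n\,\mathrm E_\theta\big(e^{\theta U(0)};\mathcal B'\big)\le CD\,e^{-\Lambda-\gamma_1N\theta^2/2}.$$

The two observations give $P(\mathcal L\cap\mathcal B)\le C\theta P(\mathcal B')/h$, up to a negligible term. Since $\theta\le C\sqrt{\Lambda/N}$ and $1-c=e^{-\Lambda}/\sqrt N$, this is at most $C\Lambda^{5/2}e^{-\gamma\Lambda}(1-c)$. This proves (24). In particular, $Q(\mathcal T)\to1$ and $P(E')/P(E)\to1$.

*Step 4: lower bound.* Insert (23) into (14) and apply (12). Since $1-c=o(\theta)$, we obtain
$$Q(\Delta\ge s)\ge[1-o(1)]\,\pi_{\mu-C\kappa\theta}(s).\tag{25}$$

*Step 5: upper bound.* Replace $E$ by $E'$. By decoupling, we may treat $H$ as independent of the thresholds in $[-a/2,\infty)$, at the cost of a factor $1+o(1)$. Condition on $H$, on the set of near blocks, and on the thresholds in $[-a/2,\infty)$ of the remaining blocks $j\ge1$.

Near blocks have no threshold in $[-a/2,0)$, so this information decides $\mathcal L$. Their positions are independent and uniform on $[0,\kappa]$. The only remaining constraint has the form $V\le V_*$, with $V_*$ known. Let $\mathcal G$ be the event that (23) holds with $V_*$ in place of $V$. Then $E'\cap\mathcal T\subset\mathcal G$.

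Efron's theorem [18] states that, for independent log-concave variables, the conditional mean of a coordinatewise decreasing function given their sum decreases with that sum. Hence the probability of $\Delta\ge s$ given $V$ decreases with $V$. Weighting the near positions by $e^{-\vartheta x}$, with $\vartheta>0$, preserves their law given $V$ and favors lower $V$. Therefore
$$\Pr(\Delta\ge s\,|\,V\le V_*)\le\frac{\Pr_\vartheta(\Delta\ge s)}{\Pr_\vartheta(V\le V_*)}.\tag{26}$$
For $\vartheta\kappa\le1$, a weighted position has mean at most $\kappa/2-\vartheta\kappa^2/20$. Take $\vartheta=40C_1\theta$. On $\mathcal G$, Chebyshev's inequality shows that the denominator in (26) is $1-O(1/N\theta^2)$, which tends to one.

A weighted position has density at most $e^{\vartheta\kappa}/\kappa$, so it is stochastically larger than a uniform point on $[0,\kappa e^{-\vartheta\kappa}]$. The numerator is thus at most $p_s(n_\kappa,\kappa e^{-\vartheta\kappa})$. By (23) and (12), this is at most $[1+o(1)]\pi_{\mu+C\kappa\theta}(s)$.

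It remains to treat $E'\setminus\mathcal G$, which has probability $o(P(E))$. Passing to subsequences, we have two cases.

- If $\theta$ stays away from zero, so does $\pi_\mu(s)$, and nothing more is needed.
- If $\theta\to0$, Hoeffding's inequality under $P$ gives $|n_\kappa-n\kappa/m|+|V|\le AN\theta$ for a large constant $A$, outside an event of negligible probability. We may therefore assume this bound on $n_\kappa$, and $V_*\ge-AN\theta$. Repeating (26) with $\vartheta$ a larger multiple of $\theta$ bounds the conditional tail by $2\pi_{1+O(\theta)}(s)$. By (2), this is at most $C\pi_\mu(s)$.

In both cases $E'\setminus\mathcal G$ contributes $o(\pi_\mu(s))$ to $Q(\Delta\ge s)$. Hence
$$Q(\Delta\ge s)\le[1+o(1)]\,\pi_{\mu+C\kappa\theta}(s).\tag{27}$$

*Step 6: removing $\kappa$.* For $s\le1/(\kappa\theta^2)$, Eq. (3) shows that $\pi_{\mu\pm C\kappa\theta}(s)/\pi_\mu(s)=1+O(\sqrt\kappa)$. For larger $s$, property (b) places each of these tails within $O(\kappa\theta)$ of its survival probability. By (15) and (17), the survival probability is Lipschitz in the branching number and of order $\theta$, so the ratio is $1+O(\kappa)$. Letting $\kappa\to0$ after $N\to\infty$ in (25) and (27) proves (16).

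Finally, the Harris and Efron comparisons apply equally to decreasing events of the form $\{Nx_{(1)}\le y_1,\dots,Nx_{(k)}\le y_k\}$, where $x_{(1)}<x_{(2)}<\cdots$ are the ordered positions. Along any subsequence on which $\mu$ converges, the rescaled thresholds therefore converge to a Poisson process of density $\lim\mu/m$. Their drops are independent, which gives the statement about finite trees. ∎

The route from random thresholds to Poisson branching thus holds in SMFT at any strength of disorder, provided the Poisson parameter is allowed to vary with the drop. Criticality at the conservative point, however, depends on how the limits $N\to\infty$ and $c\to1$ are taken. With too little dissipation, the system comes to rest only where unusually many blocks are close to failure, and avalanches start from a supercritical state. The estimator $1-1/\mathrm E_Q\Delta$, proposed in Ref. [1] as a measure of the distance to criticality, cannot detect this. By (7) it returns $c$ to within $1/N$ in every regime, whereas the plateau (17) does detect it.

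Several cases remain open. Result 3 requires redrawn drops, and its analogue for fixed drops is not proved here. In the crossover $1-c=N^{-1/2+o(1)}$, outside the range of Result 2, we have only (6) and (7). We have also not treated unbounded drops, weakening, or update rules that add the excess stress to the drop.
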